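# A short proof of "Halfway to Rota's basis conjecture"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Kwan, Pokrovskiy and Sudakov proved that any $n$ bases of a rank-$n$ matroid have $(1/2-o(1))n$ disjoint transversal bases. We give a proof of about one page, using one exchange, one extremal choice and the pigeonhole principle. It yields the explicit bound $n/2-2\sqrt n$ for every $n$.

## 1. Introduction

Let $B_1,\dots,B_n$ be bases of a matroid of rank $n$. Copies of the same element in different $B_c$ are regarded as distinct. A *transversal basis* is a basis consisting of one element from each $B_c$. Rota conjectured in 1989 that there are always $n$ disjoint transversal bases [5].

**Previous results.** Geelen and Webb [4] found $\Omega(\sqrt n)$ disjoint transversal bases, and Dong and Geelen [3] found $\Omega(n/\log n)$. Bucić, Kwan, Pokrovskiy and Sudakov [2, Theorem 1.1] proved the first linear bound: for every $\varepsilon>0$ and all sufficiently large $n$, there are at least $(1/2-\varepsilon)n$.

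The best known asymptotic bound is $(1-o(1))n$, due to Montgomery and Sauermann [6]. Their proof is considerably longer: it extends the methods of [2] and of Pokrovskiy [8] and adds probabilistic arguments. Arndt, Moseley, Pruhs, Swamy and Zlatin [1] simplified the companion *covering* theorem of [6]. That theorem partitions the elements into partial transversals, which need not be bases. To my knowledge, the simplest previous proof of the bound $(1/2-\varepsilon)n$ is the original one.

**What is new.** We give a short, self-contained proof of the following statement.

**Theorem 1.** *For every $n\ge1$, any $n$ bases of a rank-$n$ matroid have at least $n/2-2\sqrt n$ disjoint transversal bases.*

Since $n/2-2\sqrt n\ge(1/2-\varepsilon)n$ for $n\ge4/\varepsilon^2$, this contains the theorem of [2] in full. We do not reprove the stronger asymptotic bound of [6].

Two ideas come from [2]. One is the "simple swap", reproved here as Lemma 2. The other is the source of the constant $1/2$: when building $f$ bases, $k$ ways to remove an element from one partial basis give $k(n-f)$ ways to continue, and these are spread over only $f$ partial bases.

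The new ingredient is an extremal choice of a *family* of partial solutions, with a penalty for each element on which they disagree. It replaces the cascades of swaps, the growth recurrence and the preparatory stage of [2], that is, all of Sections 2.2 and 2.3 there.

Section 2 contains the whole proof. Section 3 compares it with the original. Section 4, which is not needed for Theorem 1, improves the bound to $\lfloor n/2\rfloor-1$ for vector spaces.

## 2. The proof

Replacing repeated elements by parallel copies, we may assume that $B_1,\dots,B_n$ partition the ground set. The elements of $B_c$ have *colour* $c$, and a set is *rainbow* if its elements have distinct colours. We write $\operatorname{cl}$ for closure, and $S+x$ and $S-x$ for adding and deleting an element. We use only the basic properties of flats and fundamental circuits [7, Chapter 1].

Fix an integer $f$ with $1\le f\le n$. A *packing* is a sequence $P=(P_1,\dots,P_f)$ of disjoint rainbow independent sets, called its *parts*. It is *maximum* if $\sum_j|P_j|$ is as large as possible. The *position* of an element in $P$ is $j$ if it lies in $P_j$, and "unused" if it lies in no part.

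An element $z$ is *movable* in a maximum packing $P$ if it lies in some part $P_j$ and there is a maximum packing $Q$ such that

- $Q_j=P_j-z$, and
- at most three elements have different positions in $P$ and $Q$.

**Lemma 2.** *Let $P$ be a maximum packing with $|P_i|<n$. There is a set $C$ of at least $n-f+1$ colours such that every element outside $\operatorname{cl}(P_i)$ with colour in $C$ is movable in $P$.*

*Proof.* Choose a colour $b$ missing from $P_i$, and let $Y$ be the set of unused elements of $B_b$. Then $|Y|\ge n-f+1$, and $Y\subseteq\operatorname{cl}(P_i)$ because $P$ is maximum. So each $y\in Y$ has a fundamental circuit in $P_i+y$. Let $T$ be the set of elements of $P_i$ that lie in at least one of these circuits. Since $Y$ is independent and $Y\subseteq\operatorname{cl}(T)$, we have $|T|\ge|Y|$. Let $C$ be the set of the $|T|$ colours appearing in $T$.

Suppose that $z\notin\operatorname{cl}(P_i)$ has the same colour as $t\in T$. Choose $y\in Y$ whose circuit contains $t$. Then $P_i-t+y$ is independent and has the same closure as $P_i$. Hence
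$$S=P_i-t+y+z$$
is a rainbow independent set of size $|P_i|+1$. If $z$ were unused, replacing $P_i$ by $S$ would give a larger packing. So $z\in P_j$ for some $j\ne i$. Replacing $P_i$ by $S$ and $P_j$ by $P_j-z$ gives a maximum packing in which only $t$, $y$ and $z$ have changed position. ∎

**Lemma 3.** *Let $X$ be a set of elements, and for each $x\in X$ let $F_x$ be a flat with $F_x\cap X=X-x$. Then every basis has at least $|X|$ elements outside $\bigcap_{x\in X}F_x$.*

*Proof.* Start with the ground set and intersect it with the flats $F_x$ one at a time. The element $x$ disappears exactly when we intersect with $F_x$. So every step gives a strictly smaller flat, and lowers the rank. The final flat has rank at most $n-|X|$, so it contains at most $n-|X|$ elements of any basis. ∎

**Proof of Theorem 1.** Let $f=\lceil n/2-2\sqrt n\,\rceil$. We may assume $f\ge1$. Suppose that there are no $f$ disjoint transversal bases, so that every packing has a part of size less than $n$.

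For a nonempty family $\mathcal A$ of maximum packings, define
$$
\begin{aligned}
M(\mathcal A)&=\{\text{elements that are movable in at least one member of }\mathcal A\},\\
D(\mathcal A)&=\{\text{elements whose position is not the same in all members of }\mathcal A\}.
\end{aligned}
$$
Choose $\mathcal A$ to maximise
$$|M(\mathcal A)|-\sqrt n\,|D(\mathcal A)|,$$
and write $M=M(\mathcal A)$ and $D=D(\mathcal A)$.

*Step 1: find many movable elements in one part.* For a one-member family, the set $D(\{P\})$ is empty and $M(\{P\})$ is nonempty by Lemma 2. So the maximum is positive, and $|D|<|M|/\sqrt n$.

Each element of $M\setminus D$ has one fixed position in $\{1,\dots,f\}$ throughout $\mathcal A$. By the pigeonhole principle, there are an index $j$ and a set $X\subseteq M$ such that $X\subseteq P_j$ for every $P\in\mathcal A$, and
$$f|X|\ \ge\ |M\setminus D|\ >\ \Bigl(1-\frac1{\sqrt n}\Bigr)|M|. \tag{1}$$
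In particular, $X$ is nonempty.

*Step 2: enlarge the family.* For each $x\in X$, choose a packing $P^x\in\mathcal A$ in which $x$ is movable. Let $Q^x$ be a maximum packing witnessing this, so that $Q^x_j=P^x_j-x$. Put
$$\mathcal A'=\mathcal A\cup\{Q^x:x\in X\}.$$
Each $Q^x$ agrees with a member of $\mathcal A$ on all but at most three elements, so
$$|D(\mathcal A')|\le|D|+3|X|. \tag{2}$$

Since $P^x_j$ is independent and contains $X$, the flat $F_x=\operatorname{cl}(Q^x_j)$ satisfies $F_x\cap X=X-x$. Let $C_x$ be the set of colours given by Lemma 2 for the packing $Q^x$ and its part $Q^x_j$.

For each colour $c$, apply Lemma 3 to $X_c=\{x\in X:c\in C_x\}$. It gives at least $|X_c|$ elements of $B_c$, each lying outside $F_x$ for some $x\in X_c$. By Lemma 2, such an element is movable in $Q^x$. Summing over the colours,
$$|M(\mathcal A')|\ \ge\ \sum_{c=1}^n|X_c|\ =\ \sum_{x\in X}|C_x|\ \ge\ (n-f)|X|. \tag{3}$$

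*Step 3: compare the two families.* By (2), (3) and the choice of $\mathcal A$,
$$(n-f)|X|-\sqrt n\,\bigl(|D|+3|X|\bigr)\ \le\ |M|-\sqrt n\,|D|.$$
That is, $|M|\ge(n-f-3\sqrt n)|X|$. Substituting this into (1) and dividing by $|X|$ gives
$$f\ >\ \Bigl(1-\frac1{\sqrt n}\Bigr)\bigl(n-f-3\sqrt n\bigr)\ \ge\ n-f-4\sqrt n+3.$$
Thus $f>n/2-2\sqrt n+3/2$, contradicting the definition of $f$. ∎

## 3. Comparison with the original proof

The proof in [2] follows cascades of swaps through a sequence of distinct parts, using distinct colours. It must check that the swaps in a cascade are compatible and that cascades can be extended.

Once a cascade has visited a part, that whole part is excluded, at a cost of up to $n$ elements. This produces the error term $(\ell+1)n$ in the recurrence of [2, Lemma 2.11]. Because of that term, the recurrence grows only from a large initial value. Section 2.3 of [2] creates such a value by a second iterative argument. It rearranges the missing colours, finds many disjoint out-stars in an auxiliary digraph, and needs linearly many incomplete parts.

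Neither difficulty arises in our proof.

- Every member of $\mathcal A$ is already a valid packing, and we apply only one swap to it at a time. There is no compatibility to check, and no restriction on reusing parts or colours.
- We exclude only the individual elements whose positions vary. In (2) and (3), the cost $3|X|$ and the yield $(n-f)|X|$ are both proportional to $|X|$. The argument therefore works even when $|X|=1$, and no large initial value is needed.

In addition, Lemma 3 replaces the application of Hall's theorem in [2, Lemma 2.7].

## 4. A sharper bound for vector spaces

In a vector space, linear forms let us enlarge the family one packing at a time. This removes the $\sqrt n$ term.

**Theorem 4.** *Any $n$ bases of an $n$-dimensional vector space, over any field, have at least $\lfloor n/2\rfloor-1$ disjoint transversal bases.*

*Proof.* Let $f=\lfloor n/2\rfloor-1$. We may assume $f\ge1$. Suppose that every packing has a part of size less than $n$. For every $k\ge1$ we construct maximum packings $P^1,\dots,P^k$ and linearly independent linear forms $\lambda_1,\dots,\lambda_k$ such that

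- each $\lambda_s$ vanishes on some part of $P^s$, and
- the family $\mathcal A=\{P^1,\dots,P^k\}$ satisfies $|D(\mathcal A)|\le3(k-1)$.

For $k=n+1$ this is a contradiction. The case $k=1$ is immediate.

Suppose we have reached stage $k$. A part of $P^s$ on which $\lambda_s$ vanishes is not a basis. Let $C_s$ be the set of colours given by Lemma 2 for that part. If a colour $c$ lies in $m$ of the sets $C_s$, the corresponding $m$ forms have a common kernel of dimension $n-m$. At least $m$ elements of $B_c$ lie outside this kernel, and by Lemma 2 they belong to $M(\mathcal A)$. Hence
$$|M(\mathcal A)|\ge k(n-f+1)\ge k(f+3),$$
and so $|M(\mathcal A)\setminus D(\mathcal A)|>kf$.

As in Steps 1 and 2 above, we obtain an index $j$, a set $X$ with $|X|>k$, and packings $Q^x$ for $x\in X$. For each $x$, choose a linear form $\mu_x$ that vanishes on $Q^x_j$ but not at $x$. Since $X-x\subseteq Q^x_j$, these $|X|$ forms are linearly independent. So some $\mu_x$ lies outside the span of $\lambda_1,\dots,\lambda_k$. Set $\lambda_{k+1}=\mu_x$ and $P^{k+1}=Q^x$. This adds at most three elements to $D(\mathcal A)$, completing the induction. ∎

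## References

[1] S. Arndt, B. Moseley, K. Pruhs, C. Swamy and M. Zlatin, *Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture*, arXiv:2604.03735 (2026).

[2] M. Bucić, M. Kwan, A. Pokrovskiy and B. Sudakov, *Halfway to Rota's basis conjecture*, Int. Math. Res. Not. 2020, no. 21, 8007–8026; arXiv:1810.07462.

[3] S. Dong and J. Geelen, *Improved bounds for Rota's basis conjecture*, Combinatorica 39 (2019), 265–272.

[4] J. Geelen and K. Webb, *On Rota's basis conjecture*, SIAM J. Discrete Math. 21 (2007), 802–804.

[5] R. Huang and G.-C. Rota, *On the relations of various conjectures on Latin squares and straightening coefficients*, Discrete Math. 128 (1994), 225–236.

[6] R. Montgomery and L. Sauermann, *Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture*, arXiv:2508.05601 (2025).

[7] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

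[8] A. Pokrovskiy, *Rota's Basis Conjecture holds asymptotically*, arXiv:2008.06045 (2020).
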